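\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}

\newcommand{\ba}{\mathfrak{B}}
\newcommand{\de}{\mathcal{D}}
\newcommand{\gee}{\mathcal{G}}
\newcommand{\mct}{\mathcal{T}}
\newcommand{\mcs}{\mathcal{S}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\mb}{\mathbf{b}}
\newcommand{\mc}{\mathbf{c}}
\newcommand{\md}{\mathbf{d}}
\newcommand{\me}{\mathbf{e}}
\newcommand{\mx}{\mathbf{x}}
\newcommand{\my}{\mathbf{y}}
\newcommand{\ts}{\mathbf{S}^*}
\newcommand{\vp}{\varphi}
\newcommand{\tlf}{\trianglelefteq}
\newcommand{\dom}{\operatorname{dom}}
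\newcommand{\trg}{T_{\mathbf{rg}}}
\newcommand{\val}[1]{[\![#1]\!]}

\title{A short proof of incomparability in Keisler's order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Malliaris and Shelah that their simple theories $T_f$ are incomparable, in Keisler's order, with the generic clique-free hypergraphs $T_{k+1,k}$. Saturation of both theories is derived from a single property: their spaces of nonalgebraic types are continuous images of products of small discrete spaces.
\end{abstract}

\maketitle

Malliaris and Shelah \cite{MS} gave the first proof in ZFC that Keisler's order is not linear. They built simple theories $T_f$ from finitely branching trees and showed that each is incomparable with each of the hypergraph theories $T_{k+1,k}$, $k\geq 2$. The witnesses are two kinds of so-called perfected ultrafilters, so there are four things to prove, two about omitting types and two about realizing them.

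Most of the work lies in realizing types. For $T_f$, the proof in \cite{MS} reduces to two kinds of positive types and constructs a support and a multiplicative refinement for each. For $T_{k+1,k}$ it quotes the saturation theorem of \cite{MS1050}, which rests on colorings of finite sets obtained by an induction on higher amalgamation problems. Later work has gone towards greater generality. Ulrich \cite{U} unified these ultrafilter constructions using Boolean-valued models, iterated forcing and coloring properties of simple theories. Malliaris and Shelah \cite{MS1167}, \cite{MS1218} found further incomparable theories by building Boolean algebras with specially designed chain conditions.

Here we replace both saturation arguments by one lemma, and use no colorings. The lemma says that a perfected ultrafilter is good for $T$ if, in the relevant forcing extensions, the nonalgebraic types of $T$ can be described continuously by independent choices from a small set. Such descriptions are easy to find. For $T_f$, choose a branch or a subtree, choose any set of neighbors, and delete those which are not allowed. For $T_{k+1,k}$, choose any set of edges through the new point, and delete one edge from each forbidden clique. Over $\aleph_{k-1}$ parameters the deletion can be done continuously. This gives the whole theorem, for all $f$, all $k$, and all the ultrafilters named in \cite{MS}; see Theorem \ref{main}.

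The ultrafilter framework is that of \cite{MS999}, \cite{MS1030}. The idea of verifying a property of types in forcing extensions comes from \cite{U}, and the idea of guessing a branch on a new antichain comes from \cite{MS}. The two non-saturation proofs are shortened versions of those in \cite{MS}, \cite{MS1050}. What is new, as far as we know, is the criterion \ref{criterion} and the retraction \ref{retract}. No lemma of the papers just mentioned is assumed in the proof of Theorem \ref{main}. An appendix supplies the general existence results for the ultrafilters, which involve no model theory.

\tableofcontents

\section{Notation and preliminaries}

Theories are countable and complete, apart from the universal theories used to define them. A regular ultrafilter $\de$ on $I$ is \emph{good for $T$} if $M^I/\de$ is $|I|^+$-saturated for $M\models T$. By Keisler \cite{K}, this does not depend on $M$. We write $T_1\tlf T_2$ if every regular ultrafilter good for $T_2$ is good for $T_1$.

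\begin{conv}\label{conv}
Throughout, $\theta$ is an infinite regular cardinal, $\theta\leq\mu=\mu^{<\theta}<\lambda=|I|$, and $\Omega$ is the set of nonempty finite subsets of $\lambda$. These conditions hold whenever $(\lambda,\mu,\theta,\aleph_0)$ is suitable in the sense of \cite{MS}.

Let $\ba=\ba^1_{2^\lambda,\mu,\theta}$ be the Boolean completion of the poset of partial functions from $2^\lambda$ to $\mu$ of size $<\theta$, ordered by reverse inclusion. Write $\mx_g$ for the element given by the function $g$. For a set of coordinates $S\subseteq 2^\lambda$, let $\ba_S$ be the complete subalgebra generated by the $\mx_g$ with $\dom(g)\subseteq S$. These $\mx_g$ are dense in $\ba_S$.
\end{conv}

\begin{fact}[see {\cite[Chapter VII]{Ku}}]\label{basic}\leavevmode
\begin{enumerate}
\item $\ba$ has the $\mu^+$-c.c. Hence $|\ba|=2^\lambda$, and each element lies in some $\ba_S$ with $|S|\leq\mu$. As $\operatorname{cf}(2^\lambda)>\lambda$, any $\lambda$ elements lie in some $\ba_\alpha$ with $\alpha<2^\lambda$.
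\item If $S\cap S'=\emptyset$, every nonzero element of $\ba_S$ meets every nonzero element of $\ba_{S'}$.
\item If $\theta>\aleph_0$, forcing with $\ba_S$ adds no reals.
\end{enumerate}
\end{fact}

A sequence $\bar\mb=\langle\mb_u:u\in\Omega\rangle$ in a Boolean algebra is \emph{monotonic} if $u\subseteq v$ implies $\mb_v\leq\mb_u$. A \emph{multiplicative refinement} of $\bar\mb$ is a sequence $\bar\mb'$ of the form $\mb'_u=\bigcap_{i\in u}\mb'_i$ with $\mb'_u\leq\mb_u$ for all $u$. A filter on $I$ is \emph{good} if each monotonic sequence in it has a multiplicative refinement in it. It is \emph{regular} if it contains a family of $\lambda$ sets such that each point lies in only finitely many.

\begin{defn}[\cite{MS1030}, \cite{MS}]\label{perfect}
An ultrafilter $\de_*$ on $\ba$ is \emph{perfect} if a monotonic sequence $\bar\mb$ in $\de_*$ has a multiplicative refinement in $\de_*$ whenever
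\begin{itemize}
\item[$(*)$] for all sufficiently large $\alpha<2^\lambda$, there is a multiplicative refinement $\bar\mb'$ of $\bar\mb$ with $\mc\cap\mb'_u\neq0$ for all $\mc\in\de_*\cap\ba_\alpha$ and $u\in\Omega$.\footnote{The wording in \cite{MS} refers to every $\alpha$ containing a support of $\bar\mb$, and has $\mb'_i\cup(1-\mb_{\{i\}})$ in place of $\mb'_i$ in the last condition. The two are equivalent. The condition for $\alpha$ implies it for all smaller ordinals, and once the $\mb_{\{i\}}$ lie in $\ba_\alpha$ we may intersect $\mc$ with finitely many of them.}
\end{itemize}
An ultrafilter $\de$ on $I$ is \emph{$(\lambda,\mu,\theta,\aleph_0)$-perfected} if $\de=\jj^{-1}(\de_*)$, where $\de_*$ is perfect and $\jj:\mcp(I)\to\ba$ is a surjective homomorphism such that the filter $\de_0=\jj^{-1}(1)$ is regular and good.
\end{defn}

Such ultrafilters always exist (see the Appendix), and we fix $\de,\de_*,\de_0,\jj$ as in the definition. For a formula $\psi$ with parameters in $M^I$, let $\psi[t]$ be obtained by evaluating the parameters at $t\in I$. For a sentence $\psi$, put
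\[ \val{\psi}=\jj(\{t\in I:M\models\psi[t]\}). \]
Thus $\psi$ holds in $M^I/\de$ if and only if $\val\psi\in\de_*$. We need only the following part of ``separation of variables'' \cite{MS999}.

\begin{claim}\label{transfer}
Let $\vp_i(x)$, $i<\lambda$, have parameters in $M^I$. If the sequence $\mb_u=\val{\exists x\bigwedge_{i\in u}\vp_i}$ has a multiplicative refinement $\bar\mb'$ in $\de_*$, then $\{\vp_i:i<\lambda\}$ is realized in $M^I/\de$.
\end{claim}

\begin{proof}
Choose $X_i\subseteq I$ with $\jj(X_i)=\mb'_i$. Let $Z_u$ be the set of $t$ such that, for all nonempty $v\subseteq u$, if $t\in\bigcap_{i\in v}X_i$ then $M\models\exists x\bigwedge_{i\in v}\vp_i[t]$. This is a monotonic sequence in $\de_0$. By goodness and regularity there are $Y_i\in\de_0$ such that $\bigcap_{i\in u}Y_i\subseteq Z_u$ for all $u$, and each $u_t=\{i:t\in X_i\cap Y_i\}$ is finite. If $u_t\neq\emptyset$ then $t\in Z_{u_t}$. So for every $t$ some $c[t]\in M$ satisfies all the $\vp_i[t]$ with $i\in u_t$. As $X_i\cap Y_i\in\de$, the element $c$ realizes the type.
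\end{proof}

\section{The theories and their types}

Fix $k\geq2$ and a strictly increasing $f:\omega\to\omega\setminus\{0\}$, so $f(n)>n$. Let $\mct$ be the tree with levels $\mct_n=\prod_{m<n}\{0,\dots,f(m)\}$.

\begin{defn}
A \emph{$P$-label} is an infinite branch of $\mct$. A \emph{$Q$-label} is a subtree of $\mct$ which contains the root and contains all but exactly one of the immediate successors of each of its nodes. Let $L$ be the set of all labels, so $|L|\leq2^{\aleph_0}$. Two labels are \emph{compatible} if one is a $Q$-label and the other is a branch of it.

Truncating a label at level $n$ gives an \emph{$n$-label}. This is either a node $\eta\in\mct_n$ or a finite tree $s$, and $\mcs_n$ denotes the set of such trees. Two $n$-labels are compatible if one is a tree and the other is a node in it.
\end{defn}

The universal theory $T_{0,f}$ of \cite{MS} has unary predicates $P$, $Q$, $P_\eta$ $(\eta\in\mct)$, $Q_s$ $(s\in\bigcup_n\mcs_n)$ and a binary relation $R\subseteq Q\times P$. Its axioms amount to the following. Every element has a label, $P$ and $Q$ record the kind of the label, $P_\eta$ and $Q_s$ record its truncations, and $R$ joins only elements with compatible labels. In particular, for $\eta\in\mct_n$,
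\begin{equation}\label{forbid}
\text{no element has a neighbor in every }P_{\eta^\frown\langle\ell\rangle},\ \ell\leq f(n).
\end{equation}

\begin{claim}\label{qe}
$T_{0,f}$ has a model completion $T_f$, which is complete and eliminates quantifiers.
\end{claim}

\begin{proof}
Suppose an $n$-label $\sigma$ is compatible with the truncations of some given labels, at most $n$ in number. Then $\sigma$ extends, level by level, to a label compatible with all of them. Indeed, from level $n$ on, each node has more than $n$ successors. To extend a branch, choose a successor omitted by none of the given trees. To extend a tree, omit at each node a successor lying on none of the given branches.

Let $T_f$ be $T_{0,f}$ together with the following axiom for each $n$ and each $n$-label $\sigma$. If $|A|\leq n$, and the elements of $X\subseteq A$ have $n$-labels compatible with $\sigma$, then there is $x\notin A$ with $n$-label $\sigma$ whose set of neighbors in $A$ is $X$.

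By the first paragraph, each instance of an axiom can be met by adding a point. So every model of $T_{0,f}$ extends to a model of $T_f$. By the axioms, an $\aleph_0$-saturated model of $T_f$ realizes every one-point extension, satisfying $T_{0,f}$, of each of its finite subsets. Back and forth now gives completeness and quantifier elimination.
\end{proof}

The theory $T_{k+1,k}$ is the model completion of the theory of $(k+1)$-uniform hypergraphs with no clique on $k+2$ vertices \cite{H}. We write $R$ for its edge relation too. It is the theory of a Fra\"{\i}ss\'e limit in a finite relational language, and eliminates quantifiers.

Let $\ts(A)$ be the Stone space of complete $1$-types over $A$ which contain $x\neq a$ for all $a\in A$. Quantifier elimination gives:

\begin{obs}\label{types}\leavevmode
\begin{enumerate}
\item In $T_f$, the types in $\ts(A)$ correspond to the pairs $(\nu,X)$, where $\nu\in L$ and $X\subseteq A$ is a set of neighbors whose labels are compatible with $\nu$.
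\item In $T_{k+1,k}$, they correspond to the sets $X\subseteq[A]^k$ such that no edge $w\subseteq A$ has $[w]^k\subseteq X$. Here $v\in X$ means that $v\cup\{x\}$ is an edge.
\end{enumerate}
In both cases the topology is generated by the atomic formulas and their negations.
\end{obs}

A type in $\ts(A)$ extends to one in $\ts(A')$ for any $A'\supseteq A$, by adding no further edges. So both theories have \emph{no algebraicity}: a formula in one variable which has a solution outside its parameters has infinitely many solutions.

\section{Two non-saturation results}

This section does not use the assumption that $\de_*$ is perfect.

\begin{lemma}[after {\cite[\S3]{MS}}]\label{ns1}
If $\theta=\aleph_0$, then $\de$ is not good for $T_f$.
\end{lemma}

\begin{proof}
Choose distinct coordinates $\xi(i,n)<2^\lambda$ for $i<\mu^+$ and $n<\omega$. For each $i,n$, partition $1$ into nonzero elements $\me_{i,n,\ell}\in\ba_{\{\xi(i,n)\}}$, $\ell\leq f(n)$, numbered so that $\me_{i,n,0}\in\de_*$. Lift this finite partition along $\jj$ to a partition $\langle E_{i,n,\ell}:\ell\leq f(n)\rangle$ of $I$. In a model $M\models T_f$ where all labels occur, choose $a_i[t]$ whose label is the branch $\nu$ with $t\in E_{i,n,\nu(n)}$ for all $n$. Then
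\[ \val{P_\eta(a_i)}=\bigcap_{m<n}\me_{i,m,\eta(m)}\qquad(\eta\in\mct_n). \]
In $M^I/\de$ every $a_i$ is labeled by the zero branch, so $\{R(x,a_i):i<\mu^+\}$ is consistent. Suppose $c$ realizes it.

Choose $g_i$ with $\mx_{g_i}\leq\val{R(c,a_i)}$. As $g_i$ is finite, there is $n_i$ such that $\dom(g_i)$ contains no $\xi(i',m)$ with $m\geq n_i$. After extending $g_i$ to the coordinates $\xi(i,m)$, $m<n_i$, we have $\mx_{g_i}\leq\val{P_{\eta_i}(a_i)}$ for some $\eta_i\in\mct_{n_i}$. By the $\Delta$-system lemma and the pigeonhole principle, infinitely many $i$ have the same $n_i=n$, the same $\eta_i=\eta$, and pairwise compatible $g_i$. Take distinct $i_0,\dots,i_{f(n)}$ among them. None of their conditions mentions any of the coordinates $\xi(i_\ell,n)$, so Fact \ref{basic}(2) gives
\[ 0\neq\bigcap_{\ell\leq f(n)}\bigl(\mx_{g_{i_\ell}}\cap\me_{i_\ell,n,\ell}\bigr)\leq\bigcap_{\ell\leq f(n)}\val{R(c,a_{i_\ell})\wedge P_{\eta^\frown\langle\ell\rangle}(a_{i_\ell})}. \]
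Thus \eqref{forbid} fails in $M$ at some index $t$, a contradiction.
\end{proof}

\begin{lemma}[after {\cite[Claim 5.1]{MS1050}}]\label{ns2}
If $\lambda\geq\mu^{+(k+1)}$, then $\de$ is not good for $T_{k+1,k}$.
\end{lemma}

\begin{proof}
Let $Y$ be a disjoint union $Y_0\cup\dots\cup Y_k$ with $|Y_i|=\mu^{+(i+1)}$. Let $W$ consist of the subsets of $Y$ with exactly one point in each $Y_i$. As $|W|\leq\lambda$, we may identify $W$ with a set of coordinates. For $w\in W$ choose a nonzero $\me_w\in\ba_{\{w\}}\setminus\de_*$, and $E_w\subseteq I$ with $\jj(E_w)=\me_w$.

Let $M\models T_{k+1,k}$ be $\lambda^+$-saturated. For each $t$, the hypergraph on $Y$ with edge set $\{w\in W:t\in E_w\}$ is $(k+1)$-partite, so has no clique on $k+2$ vertices. Embed it in $M$ by a map $y\mapsto a_y[t]$. Then $\val{R(\bar a_w)}=\me_w$ for $w\in W$. In $M^I/\de$ the $a_y$ are distinct and span no edges, so $\{R(x,\bar a_v):v\in[Y]^k\}$ is consistent. Suppose $c$ realizes it. Choose sets $S_v$ of size $\leq\mu$ with $\val{R(c,\bar a_v)}\in\ba_{S_v}$.

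We now use the free set argument of Kuratowski and Sierpi\'nski. Choose $y_k\in Y_k,\dots,y_0\in Y_0$, in that order, so that
\[ v\cup\{y_i\}\notin S_v\quad\text{whenever }v=\{z_0,\dots,z_{i-1},y_{i+1},\dots,y_k\}\text{ with }z_m\in Y_m. \]
This is possible because at step $i$ there are at most $\mu^{+i}$ such $v$, and each excludes at most $\mu$ values of $y_i$. For $w=\{y_0,\dots,y_k\}$ we get $w\notin S_v$ for all $v\in[w]^k$. The element $\bigcap_{v\in[w]^k}\val{R(c,\bar a_v)}$ lies in $\de_*$, so is nonzero, and by Fact \ref{basic}(2) it meets $\me_w$. So for some $t$, the points $c[t]$ and $\bar a_w[t]$ form a clique on $k+2$ vertices, a contradiction.
\end{proof}

\section{The type spaces are images of products}

We identify the power set of a set $J$ with the product space $2^J$.

\begin{claim}\label{image}
If $A\subseteq N\models T_f$, then $\ts(A)$ is a continuous image of $L\times2^A$, where $L$ is discrete.
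\end{claim}

\begin{proof}
Send $(\nu,X)$ to the type with label $\nu$ whose neighbors are the elements of $X$ with labels compatible with $\nu$. This is onto by \ref{types}(1). The truth value of an atomic formula depends only on $\nu$ and at most one coordinate of $X$.
\end{proof}

The next claim is a form of Kuratowski's theorem \cite{Kur}. For this formulation and its proof, compare \cite{BD} and \cite{Hart}.

\begin{claim}\label{kur}
If $m\geq1$ and $|A|\leq\aleph_{m-1}$, there is a finite-to-one map $h:[A]^{m+1}\to[A]^m$ with $h(w)\subseteq w$ for all $w$.
\end{claim}

\begin{proof}
We may assume $A=\omega_{m-1}$. For $m=1$ let $h(w)=\{\max w\}$. For $m>1$, choose by induction such a map $h_\gamma:[\gamma]^m\to[\gamma]^{m-1}$ for each $\gamma<\omega_{m-1}$. Put $h(w)=\{\gamma\}\cup h_\gamma(w\setminus\{\gamma\})$, where $\gamma=\max w$. Then $h(w)$ determines $\gamma$ and $h_\gamma(w\setminus\{\gamma\})$, which leaves finitely many possibilities for $w$.
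\end{proof}

\begin{claim}\label{retract}
If $A\subseteq N\models T_{k+1,k}$ and $|A|\leq\aleph_{k-1}$, then $\ts(A)$ is a retract, and so a continuous image, of $2^{[A]^k}$.
\end{claim}

\begin{proof}
Take $h$ from Claim \ref{kur} with $m=k$. For $X\subseteq[A]^k$ let
\[ r(X)=X\setminus\{h(w):w\subseteq A\text{ is an edge and }[w]^k\subseteq X\}. \]
By \ref{types}(2), $r(X)$ always belongs to $\ts(A)$, and $r(X)=X$ if $X\in\ts(A)$. Whether $v\in r(X)$ depends only on the coordinate $v$ and the coordinates in $[w]^k$ for the finitely many $w\in h^{-1}(v)$. So $r$ is continuous.
\end{proof}

\section{A saturation result for both theories}

Give ${}^\lambda\mu$ the usual product topology, with $\mu$ discrete. In a forcing extension, $\lambda$ and $\mu$ denote the same ordinals as before, whether or not they remain cardinals. The idea of the next proof is to apply a continuous map onto the type space to a block of $\lambda$ unused coordinates of $\ba$.

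\begin{lemma}\label{criterion}
Let $T$ have no algebraicity. Suppose that every $\ba_\alpha$, $\alpha<2^\lambda$, forces:
\begin{quote}
if $A\subseteq N\models T$ and $|A|\leq|\lambda|$, then $\ts(A)$ is a continuous image of ${}^\lambda\mu$.
\end{quote}
Then $\de$ is good for $T$.
\end{lemma}

\begin{proof}
Let $M\models T$, let $A\subseteq M^I$ have size $\leq\lambda$, and let $p$ be a complete $1$-type over the image of $A$ in $M^I/\de$. We may assume that $p$ contains $x\neq a$ for all $a\in A$. Then $p$ is equivalent to a set $\{\vp_i(x):i<\lambda\}$ of formulas with parameters in $A$, each including a conjunct saying that $x$ differs from its parameters. Let $\mb_u=\val{\exists x\bigwedge_{i\in u}\vp_i}\in\de_*$. By Claim \ref{transfer}, it suffices to verify $(*)$ of Definition \ref{perfect} for $\bar\mb$. So let $\alpha<2^\lambda$ be large enough that $\val\psi\in\ba_\alpha$ for all sentences $\psi$ with parameters in $A$.

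If $G$ is generic for $\ba_\alpha$, then $\{\psi:\val\psi\in G\}$ is a complete extension of $T$ with constants for the members of $A$. It is consistent, since each finite part has nonzero value and so holds in $M$ at some index. In $V[G]$ take a model of it, and let $A_G$ be the set of elements named by the constants. Different constants may name the same element. For $u\in\Omega$,
\begin{equation}\label{key}
\mb_u\in G\iff\text{some type in }\ts(A_G)\text{ contains }\vp_i\text{ for all }i\in u.
\end{equation}
For the forward direction, $\bigwedge_{i\in u}\vp_i$ has a solution outside its parameters, hence infinitely many. (Having no algebraicity is expressed by sentences of $T$, so it persists in $V[G]$.) The converse is clear.

Fix $\ba_\alpha$-names for this model and for a continuous surjection $\pi:{}^\lambda\mu\to\ts(A_G)$. Let $\rho$ range over the finite partial functions from $\lambda$ to $\mu$, which are the same in $V$ and $V[G]$. Writing $\|\cdot\|$ for Boolean values in $\ba_\alpha$, define
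\begin{align*}
\md_{i,\rho}&=\|\,\vp_i\in\pi(z)\text{ for all }z\in{}^\lambda\mu\text{ extending }\rho\,\|,\\
\my_\rho&=\mx_{\{(\alpha+\xi,\,\rho(\xi))\,:\,\xi\in\dom(\rho)\}},\\
\mb'_i&=\bigcup\nolimits_\rho(\md_{i,\rho}\cap\my_\rho).
\end{align*}

First, $\mb'_u\leq\mb_u$. Indeed, $\mb'_u$ is a join of terms $\bigcap_{i\in u}(\md_{i,\rho_i}\cap\my_{\rho_i})$. Such a term is $0$ unless the $\rho_i$ have a common extension $z\in{}^\lambda\mu$. In that case $\bigcap_{i\in u}\md_{i,\rho_i}$ forces that $\pi(z)$ contains $\vp_i$ for all $i\in u$, so it is below $\mb_u$ by \eqref{key}.

Second, let $\mc\in\de_*\cap\ba_\alpha$ and $u\in\Omega$, so $\mc\cap\mb_u\neq0$. By \eqref{key} and surjectivity, $\mc\cap\mb_u$ forces that the open set $\{z:\vp_i\in\pi(z)\text{ for all }i\in u\}$ is nonempty, and thus contains all extensions of some $\rho$. Hence $\mc\cap\bigcap_{i\in u}\md_{i,\rho}\neq0$ for some $\rho$. This element lies in $\ba_\alpha$, so it meets $\my_\rho$ by Fact \ref{basic}(2). Therefore $\mc\cap\mb'_u\neq0$, which proves $(*)$.
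\end{proof}

\begin{cor}\label{sat}\leavevmode
\begin{enumerate}
\item If $\lambda\leq\aleph_{k-1}$, then $\de$ is good for $T_{k+1,k}$.
\item If $\theta>\aleph_0$, then $\de$ is good for $T_f$.
\end{enumerate}
\end{cor}

\begin{proof}
We check the hypothesis of Lemma \ref{criterion} in an extension $V[G]$ by $\ba_\alpha$. The two theories have the same axioms there, so Claims \ref{image} and \ref{retract}, being theorems of ZFC, apply to them. Let $|A|\leq|\lambda|$ in $V[G]$.

(1) Forcing creates no cardinals, so $V[G]$ satisfies $|A|\leq\aleph_{k-1}$. The space ${}^\lambda\mu$ maps continuously onto $2^{[A]^k}$, and hence onto $\ts(A)$ by Claim \ref{retract}.

(2) In $V$ we have $\mu=\mu^{\aleph_0}\geq|L|$. No labels are added, by Fact \ref{basic}(3), so $\mu$ still maps onto $L$. Thus ${}^\lambda\mu$ maps continuously onto $L\times2^A$, and hence onto $\ts(A)$ by Claim \ref{image}.
\end{proof}

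\section{Consequences for Keisler's order}

\begin{theorem}[Malliaris and Shelah \cite{MS}]\label{main}
For every strictly increasing $f:\omega\to\omega\setminus\{0\}$ and every finite $k\geq2$, neither $T_f\tlf T_{k+1,k}$ nor $T_{k+1,k}\tlf T_f$. In fact:
\begin{enumerate}
\item Every $(\aleph_{k-1},\aleph_0,\aleph_0,\aleph_0)$-perfected ultrafilter is good for $T_{k+1,k}$ and not for $T_f$.
\item If $\lambda\geq\mu^{+(k+1)}$, every $(\lambda,\mu,\aleph_1,\aleph_0)$-perfected ultrafilter is good for $T_f$ and not for $T_{k+1,k}$.
\end{enumerate}
\end{theorem}

In (2), the condition $\mu=\mu^{\aleph_0}$ is part of the definition of perfected, both here and in \cite{MS}. The statement in \cite{MS} is the case $\lambda=\mu^{+n}$ with $n>k+1$.

\begin{proof}
Part (1) is Corollary \ref{sat}(1) with Lemma \ref{ns1}. Part (2) is Corollary \ref{sat}(2) with Lemma \ref{ns2}. Ultrafilters of both kinds exist by the Appendix, taking for instance $\mu=2^{\aleph_0}$ in (2).
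\end{proof}

We also recover the remaining assertions in the abstract of \cite{MS}.

\begin{cor}
$T_f$ is simple and lies strictly above the theory $\trg$ of the random graph.
\end{cor}

\begin{proof}
Suppose $\vp(c,\bar a)$ holds, where $c\notin\bar a$ and $\bar a$ has no repetitions. Let $\langle\bar a_i:i<\omega\rangle$ be indiscernible with $\bar a_0=\bar a$. An element occurring in several $\bar a_i$ occupies the same position in each. So we may add a point with the label of $c$, joined to the entries of each $\bar a_i$ as $c$ is to those of $\bar a$. It satisfies every $\vp(x,\bar a_i)$. Thus no nonalgebraic formula in one variable divides, and $T_f$ is simple.

By \ref{types}(1), $R$ has the independence property. Since $\trg$ is below every unstable theory \cite[5.3]{M}, we have $\trg\tlf T_f$ and $\trg\tlf T_{3,2}$. If $T_f\tlf\trg$, then $T_f\tlf T_{3,2}$, contrary to Theorem \ref{main}.
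\end{proof}

\section*{Appendix: existence of perfected ultrafilters}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

We construct $\de_*$ and $\jj$ under Convention \ref{conv}. Neither result is new. The first proof condenses that of \cite[\S9]{MS1030} and the appendix of \cite{MS}.

\begin{lemma}
There is a perfect ultrafilter on $\ba$.
\end{lemma}

\begin{proof}
List the monotonic sequences in $\ba$ as $\langle\bar\mb^\delta:\delta<2^\lambda\rangle$, each appearing cofinally often. Build increasing ultrafilters $U_\delta$ on $\ba_{\lambda\cdot\delta}$ (ordinal product), extending the union to an ultrafilter at limits. If $\bar\mb^\delta$ has a multiplicative refinement in $\ba_{\lambda\cdot(\delta+1)}$ whose terms meet every member of $U_\delta$, put one such refinement into $U_{\delta+1}$. Otherwise extend $U_\delta$ arbitrarily. Let $\de_*=\bigcup_\delta U_\delta$.

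Suppose $\bar\mb$ is a monotonic sequence in $\de_*$ satisfying $(*)$. Choose $\delta$ such that $\bar\mb=\bar\mb^\delta$ lies in $\ba_{\lambda\cdot\delta}$. By $(*)$, it has a multiplicative refinement $\bar\mb'$ whose terms meet every member of $U_\delta$. This refinement lies in some $\ba_S$ with $|S|\leq\lambda$. Take a permutation of $2^\lambda$ which fixes $\lambda\cdot\delta$ pointwise and moves $S$ into $\lambda\cdot(\delta+1)$. The induced automorphism of $\ba$ fixes $\bar\mb$ and $U_\delta$, so the image of $\bar\mb'$ shows that a refinement was added at step $\delta$.
\end{proof}

The second result is a case of \cite[Theorem 8.1]{MS999}, and is taken as known in \cite{MS}. The proof uses Kunen's method of independent functions \cite{Ku72}.

\begin{lemma}
There is a surjective homomorphism $\jj:\mcp(I)\to\ba$ such that $\jj^{-1}(1)$ is regular and good.
\end{lemma}

\begin{proof}
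A \emph{cell} of a family of functions $I\to\Omega$ is a set $\{t:g_1(t)=u_1,\dots,g_n(t)=u_n\}$, where $n\geq0$ and the $g_m$ are distinct members of the family. By \cite{EK} there is a family of $2^\lambda$ functions all of whose cells are nonempty. Split it into two parts of size $2^\lambda$. Taking one fiber of each function in the first part generates a free subalgebra $\mathfrak A\subseteq\mcp(I)$. As $|\ba|=2^\lambda$, there is a surjective homomorphism $\jj_0:\mathfrak A\to\ba$.

Let $\gee$ be the second part, and let $F$ be the filter generated by $\jj_0^{-1}(1)$. Then
\begin{equation}\label{inv}
X\cap C\cap Z\neq\emptyset\quad\text{if }X\in\mathfrak A,\ \jj_0(X)\neq0,\ C\text{ is a cell of }\gee,\ Z\in F.
\end{equation}
In $2^\lambda$ steps we enlarge $F$ and shrink $\gee$, preserving \eqref{inv}. At limits we take the union and the intersection, respectively. Each successor step discards at most $\mu$ functions, so $\gee$ is nonempty at every step. There are two kinds of task.

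\emph{Refining a monotonic sequence $\langle Z_u:u\in\Omega\rangle$ in $F$.} Discard some $g\in\gee$, and add to $F$ the sets $Y_i=\{t:i\in g(t),\ t\in Z_{g(t)}\}$ for $i<\lambda$. Each $t$ lies in finitely many $Y_i$, and
\[ Z_u\cap g^{-1}(u)\subseteq\bigcap_{i\in u}Y_i\subseteq Z_u. \]
So we have a multiplicative refinement, and \eqref{inv} persists.

\emph{Making a set $Y\subseteq I$ equal modulo $F$ to a member of $\mathfrak A$.} Consider the $X\in\mathfrak A$ for which $X\cap C\cap Z\cap Y=\emptyset$ for some cell $C$ of $\gee$ and some $Z\in F$. Among them take a maximal family $\{X_\epsilon\}$ with nonzero, pairwise disjoint images under $\jj_0$, and fix witnesses $C_\epsilon,Z_\epsilon$. The family has size $\leq\mu$. Choose $X_*\in\mathfrak A$ with $\jj_0(X_*)=1-\bigcup_\epsilon\jj_0(X_\epsilon)$. Discard the functions used in the $C_\epsilon$, and add $I\setminus(Y\triangle X_*)$ to $F$.

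To check \eqref{inv}, let $\jj_0(X)\neq0$, let $C$ be a cell of the new family, and let $Z$ be in the old filter. If $\jj_0(X\cap X_\epsilon)\neq0$ for some $\epsilon$, then
\[ \bigl((X\cap X_\epsilon)\setminus X_*\bigr)\cap(C\cap C_\epsilon)\cap(Z\cap Z_\epsilon) \]
is nonempty and misses both $Y$ and $X_*$. Otherwise $\jj_0(X\cap X_*)\neq0$, and maximality gives $X\cap X_*\cap C\cap Z\cap Y\neq\emptyset$. Either way $X\cap C\cap Z$ meets $I\setminus(Y\triangle X_*)$.

Treat every subset of $I$, and consider every monotonic sequence cofinally often, refining it if it lies in the current filter. The final filter $\de_0$ is regular, and it is good because $\operatorname{cf}(2^\lambda)>\lambda$. Each $Y\subseteq I$ equals some $X\in\mathfrak A$ modulo $\de_0$, and we put $\jj(Y)=\jj_0(X)$. This is well defined by \eqref{inv}. It is a surjective homomorphism, and $\jj^{-1}(1)=\de_0$ because $\jj_0^{-1}(1)\subseteq\de_0$.
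\end{proof}

\end{document}
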